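# The regularity of symbolic powers in positive characteristic: a conjecture of Hà, Nguyen and Nguyen

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Hà, Nguyen and Nguyen conjectured that, for a certain ideal $I$ in five variables over a field of characteristic two, the sequence $\operatorname{reg}(I^{(n)})/n$ does not converge. We prove that this ratio has the order of the number of blocks of ones in the binary expansion of $n$. In an arbitrary characteristic $p>0$, it converges if and only if $p=3$.*

## 1. Introduction

Cutkosky, Herzog and Trung [CHT] and Kodiyalam [Ko] showed that the regularity of the $n$-th power of a homogeneous ideal is eventually linear in $n$. Herzog, Hoa and Trung [HHT] asked whether, for symbolic powers, $\operatorname{reg}(I^{(n)})/n$ at least has a limit.

Hà, Nguyen and Nguyen [HNN] proposed as a counterexample the ideal
$$I=Q\cap (f,z)\subset S=k[a,b,x,y,z],\qquad Q=(x^3,y^3),\quad f=axy-b(x^2+y^2).$$
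In characteristic two they showed that $\operatorname{reg}(Q^n+(f^n))/n$ has no limit. They conjectured the same for $\operatorname{reg}(I^{(n)})/n$ ([HNN, Conjectures 1.4 and 9.3]).

Hà and Trung [HT] recently answered the question of [HHT] in the negative. They proved that
$$\operatorname{reg}(I^{(n)})=n^2/4+O(n)$$
in characteristic zero, and they constructed a different, prime, ideal with quadratic growth over every field. In both examples the ratio tends to infinity. They record the conjecture in characteristic two as open ([HT, §1.1]).

We prove this non-convergence and determine the order of growth for every $n$. We also treat the other positive characteristics. Let $w(n)$ be the number of maximal blocks of consecutive ones in the binary expansion of $n$.

**Theorem.** *Let $k$ be a field of characteristic $p>0$.*

(i) *If $p=2$, there are constants $C_1,C_2>0$ such that, for all $n\ge1$,*
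$$C_1\,n\,w(n)\le \operatorname{reg}(I^{(n)})\le C_2\,n\,w(n).$$
*Moreover,*
$$\limsup_{n\to\infty}\frac{\operatorname{reg}(I^{(n)})}{n\log_2 n}=\frac32 .$$

(ii) *If $p=3$, then $\operatorname{reg}(I^{(n)})=4n+O(1)$.*

(iii) *If $p\ge5$, then $\limsup_{n\to\infty}\operatorname{reg}(I^{(n)})/n^{1+\log_p3}>0$.*

(iv) *If $p\ne3$ and $n>1$ is a power of $p$, then $\operatorname{reg}(I^{(n)})\le 6n+1$.*

*In particular, if $p\neq 3$, then $\operatorname{reg}(I^{(n)})/n$ has finite lower limit and infinite upper limit.*

The proof has two steps. In Section 2 we show that the regularity is governed by the height of a single polynomial $g_n$, which solves a two-point Padé problem for the cube root. The reduction to kernels of matrices over $k[a,b]$ comes from [HNN] and [HT]. The regularity involves $n$ such approximation problems at once, and we use an adjugate matrix to control all of them by the last one.

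In Section 3 we follow $g_n$ along the base $p$ digits of $n$, combining the Frobenius map with the recurrence between consecutive approximants. Related uses of Frobenius appear in work on syzygy gaps ([HM], [Mo]) and on continued fractions of algebraic power series ([BS], [MR]). The recurrence acts on an invariant of $g_n$ by a rational map. This map has degree three if $p\ge5$ and degree one if $p=2$, which explains the difference between (i) and (iii).

## 2. Bounds in terms of one polynomial

We may assume that $k$ is algebraically closed. The ideals $Q$ and $(f,z)$ are primary complete intersections of height two with different radicals, so
$$I^{(n)}=Q^n\cap(f,z)^n .$$

Set $K=k(c)$, and in $K[s]$ set
$$\phi=s^2-cs+1,\qquad t=s^3,\qquad E=K[t]\oplus sK[t].$$
For a polynomial in $s$, the symbol $\deg$ without a subscript denotes its degree in $s$. For $1\le\ell\le n$, define
$$Z_0(n,\ell)=\{g\in K[s]\mid \deg g\le 3n-2\ell,\ \phi^\ell g\in K[t]\},$$
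$$Z_1(n,\ell)=\{g\in K[s]\mid \deg g\le 3n+1-2\ell,\ \phi^\ell g\in E\}.$$
Let $\delta_\varepsilon(n,\ell)$ be the least $d\ge0$ such that $Z_\varepsilon(n,\ell)$ is spanned over $K$ by elements $g\in k[c,s]$ with $\deg_c g\le d$.

The following statement is a characteristic-free form of the reduction in [HT, §§2–3].

**Proposition 2.1.** *For $n\ge2$,*
$$\operatorname{reg}(I^{(n)})=\max\{4n+2,\ 4n+\varepsilon+\delta_\varepsilon(n,\ell)\mid \varepsilon\in\{0,1\},\ 1\le \ell\le n\}.$$

Call $\ell\ge0$ *normal* if there is $g_\ell\in K[s]$ with
$$\deg g_\ell=\ell,\qquad g_\ell(0)\ne0,\qquad \phi^\ell g_\ell\in E.$$
For $p\ne3$, such a polynomial is unique up to a scalar by Lemma 2.3 below. We choose it in $k[c,s]$, with coprime coefficients in $k[c]$, and define its *height* by
$$H(\ell)=\deg_c g_\ell .$$
By Gauss's lemma, any nonzero element of $k[c,s]$ divisible by $g_\ell$ in $K[s]$ has degree at least $H(\ell)$ in $c$. For example, $g_0=1$ and $g_1=s+c$.

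**Theorem 2.2.** *Assume that $p\ne3$ and $n\ge2$.*

(i) *If $n$ is normal, then $4n+1+H(n)/2\le \operatorname{reg}(I^{(n)})\le 2H(n)+12n+1$.*

(ii) *If $n=pm$ and $m$ is normal, then $\operatorname{reg}(I^{(n)})\ge 4n+1+H(n)$.*

(iii) *If every $\ell\le n$ is normal, then $\operatorname{reg}(I^{(n)})\le 5n+1+\max_{\ell\le n}H(\ell)$.*

(iv) *If $n$ is a power of $p$, then $\operatorname{reg}(I^{(n)})\le 6n+1$.*

We first describe the solutions of the approximation problem. Let $\lambda$ be a root of $\phi$, so that $c=\lambda+\lambda^{-1}$. Set
$$N=(t-\lambda^3)(t-\lambda^{-3})=t^2-(c^3-3c)t+1 .$$
This polynomial is irreducible in $K[t]$. In $k[c,s]$ we have $N=\phi\psi$ with $\deg_c\psi=2$. If $p\ne3$, then $\psi$ is prime to $\phi$, and hence
$$K[t]\cap\phi^\ell K[s]=N^\ell K[t].\tag{1}$$
Write $E_\ell=E\cap\phi^\ell K[s]$. For a nonzero polynomial $u$, write $u^*=s^{\deg u}u(1/s)$.

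**Lemma 2.3.** *Assume that $p\ne3$. Then $E/E_\ell\cong K[t]/(N^\ell)$ for every $\ell$. If $\ell$ is normal and $h_\ell=\phi^\ell g_\ell$, the following hold.*

(i) *The elements $h_\ell$ and $sh_\ell^*$ form a $K[t]$-basis of $E_\ell$. The polynomial $g_\ell$ is unique up to a scalar and is not divisible by $\phi$.*

(ii) *For $n\ge\ell\ge 1$, the elements $t^ig_\ell$ and $t^isg_\ell^*$ with $0\le i\le n-\ell$ form a basis of $Z_1(n,\ell)$.*

(iii) *The integer $p\ell$ is normal. One has $g_{p\ell}=g_\ell^{\,p}$ if $p\equiv1 \pmod 3$, and $g_{p\ell}=(g_\ell^*)^p$ if $p\equiv2\pmod 3$. In particular, $H(p\ell)=pH(\ell)$.*

*Proof of Lemma 2.3.* By (1), the map $K[t]/(N^\ell)\to K[s]/(\phi^\ell)$ is injective. Both sides have dimension $2\ell$, so it is bijective. This gives the first assertion.

The exponents of $s$ in $h_\ell$ are congruent to $0$ or $1$ modulo $3$. Those in $h_\ell^*=\phi^\ell g_\ell^*$ are congruent to $0$ or $2$. Thus $sh_\ell^*\in E_\ell$. Write
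$$h_\ell=U+sV,\qquad sh_\ell^*=U'+sV',\qquad U,V,U',V'\in K[t].$$
Then $\deg_tU=\deg_tV'=\ell$, while $\deg_tV<\ell$ and $\deg_tU'\le\ell$. So $UV'-U'V$ has degree $2\ell$ in $t$. The submodule generated by $h_\ell$ and $sh_\ell^*$ therefore has colength $2\ell$ in $E$, and it equals $E_\ell$.

The degrees of these two generators differ modulo $3$. Hence, for $A,B\in K[t]$,
$$\deg(Ah_\ell+Bsh_\ell^*)=\max\{3\deg_tA+3\ell,\ 3\deg_tB+3\ell+1\}.\tag{2}$$
This proves uniqueness and (ii). If $\phi$ divided $g_\ell$, it would also divide $g_\ell^*$. Then $E_\ell=E_{\ell+1}$, which is impossible.

For (iii), raise $h_\ell$, respectively $h_\ell^*$, to the $p$-th power. The exponents in the result are congruent to $0$ or $1$ modulo $3$. ∎

*Proof of Proposition 2.1.* Set $T=k[a,b]$ and $J=Q^n+(f,z)^n$. Let $M_{\ell,j}$ be the component of degree $j$ in $x,y$ of $T[x,y]/(Q^n,f^\ell)$, graded by the degree in $a,b$. The ring $S/J$ is finite over $T$, and
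$$S/J\cong\bigoplus_{\ell=1}^n\ \bigoplus_{j=0}^{3n+1}M_{\ell,j}[-(n-\ell+j)]$$
as a graded $T$-module. Its regularity may be computed over $T$.

Multiplication by $f^\ell$ gives an exact sequence
$$0\to L[-\ell]\to T[-\ell]\otimes k[x,y]_{j-2\ell}\to T\otimes (k[x,y]/Q^n)_j\to M_{\ell,j}\to0 .$$
The module $L$ is free because $\dim T=2$, and it is zero for $j<3n$.

A monomial $x^uy^v$ of degree $3n$ lies in $Q^n$ exactly when $3\mid u$. One of degree $3n+1$ lies in $Q^n$ exactly when $u\not\equiv2\pmod 3$. So for $j=3n+\varepsilon$, the substitution $(a,b,x,y)=(c,1,s,1)$ takes a basis of $L$ to a basis of $Z_\varepsilon(n,\ell)$.

If $L\neq0$, the largest degree of a basis element of $L$ is $\delta=\delta_\varepsilon(n,\ell)$. Indeed, a spanning set of $Z_\varepsilon(n,\ell)$ of degree at most $d$ in $c$ homogenizes to elements of degree $d$ that generate a submodule of $L$ of full rank. Hence $L$ has no basis element of degree greater than $d$. The other inequality follows from the substitution above.

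Only basis elements of $L$ of degree zero can cancel in this resolution. Therefore $\operatorname{reg}(M_{\ell,j})=\ell+\delta-2$ if $\delta\ge1$, and $\operatorname{reg}(M_{\ell,j})\le\ell-1$ in all other cases.

For $\ell=n$ and $j=3n+1$ the presenting map is nonzero. To see this, choose $i\in\{0,1,2\}$ with $n+i\equiv2\pmod3$ and consider the coefficient of $a^n$ in $f^nx^iy^{n+1-i}$. Thus $\operatorname{reg}(M_{n,3n+1})\ge n-1$, and
$$\operatorname{reg}(S/J)=\max\{4n,\ 4n+\varepsilon+\delta_\varepsilon(n,\ell)-2\}.$$

Finally, $\operatorname{reg}(S/Q^n)=3n+1$ and $\operatorname{reg}(S/(f,z)^n)=3n-1$. Both are less than $4n$. The exact sequence
$$0\to S/I^{(n)}\to S/Q^n\oplus S/(f,z)^n\to S/J\to0$$
then gives $\operatorname{reg}(I^{(n)})=\operatorname{reg}(S/J)+2$. ∎

*Proof of Theorem 2.2.* By (1), the space $Z_0(n,\ell)$ is spanned by polynomials $\psi^\ell t^i$, and it is zero unless $2\ell\le n$. Hence $\delta_0(n,\ell)\le n$. Set $\delta(n)=\max_\ell\delta_1(n,\ell)$. Proposition 2.1 gives
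$$4n+1+\delta(n)\le\operatorname{reg}(I^{(n)})\le\max\{5n,\ 4n+1+\delta(n)\}.\tag{3}$$
Part (iii) now follows from Lemma 2.3 (ii).

For the lower bounds, choose a basis $u,v\in k[c,s]$ of
$$Z_1(n,n)=Kg_n\oplus Ksg_n^*$$
of degree at most $\delta(n)$ in $c$. Let $u_+$ and $v_+$ be the coefficients of $s^{n+1}$. Then $v_+u-u_+v$ is a nonzero multiple of $g_n$, so $H(n)\le2\delta(n)$.

In case (ii), both $g_n$ and $g_n^*$ lie in $K[s^p]$. Thus $g_n$ and $sg_n^*$ involve disjoint sets of powers of $s$. The component in $Kg_n$ of either $u$ or $v$ is nonzero, and this gives $H(n)\le\delta(n)$.

We turn to the upper bound in (i). Fix $\ell$, and set $j=n-\ell$ and $H=H(n)$. Identify $E$ with the row vectors in $K[t]^2$, and let $P$ be the matrix with rows $h_n$ and $sh_n^*$. Its entries lie in $k[c,t]$ and satisfy $\deg_c\le H+n$ and $\deg_t\le n$. By Lemma 2.3, its Smith form is $\operatorname{diag}(1,N^n)$. Consequently, for a row vector $\rho$,
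$$\rho P\equiv0 \pmod{N^j}\iff \rho\equiv v\operatorname{adj}(P)\pmod {N^j}\ \text{ for some } v\in E.\tag{4}$$

For $v\in E$, let $\rho_v$ be the remainder of $v\operatorname{adj}(P)$ on division by $N^j$, and set
$$u_v=\rho_vP/N^j\in E.$$
Since $N^ju_v\in E_n$ and $\psi$ is prime to $\phi$, we have $u_v\in E_\ell$. The entries of $u_v$ have degree less than $n$ in $t$. Hence $u_v/\phi^\ell\in Z_1(n,\ell)$.

Conversely, let $g\in Z_1(n,\ell)$. Then $N^j\phi^\ell g\in E_n$, so it equals $\rho P$, where $\deg_t\rho\le2j$ by (2). By (4), we can write $\rho=\rho_v+N^j\rho_0$ with $\rho_0\in K^2$. Thus $\phi^\ell g=u_v+\rho_0P$. It follows that $Z_1(n,\ell)$ is spanned by
$$\phi^jg_n,\qquad \phi^jsg_n^*,\qquad u_v/\phi^\ell\quad(v=t^i\text{ or }st^i,\ 0\le i<2j).$$

Give $c$ weight $1$ and $t$ weight $3$. The polynomial $N$ is monic in $t$ and has weighted degree $6$, so taking remainders modulo $N^j$ does not increase weighted degrees. For the listed elements $v$, we get $\deg_c\rho_v\le H+4n+6j$. Therefore
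$$\deg_c(u_v/\phi^\ell)\le (H+4n+6j)+(H+n)-3j-\ell\le 2H+8n.$$
So $\delta(n)\le2H+8n$, and (i) follows from (3).

For (iv), we have $\phi^n=s^{2n}-c^ns^n+1$. Let $\pi:K[s]\to s^2K[t]$ be the projection with kernel $E$. Suppose that $i<3n$ and $i\equiv2\pmod3$, and let $i_0$ be the remainder of $i$ modulo $n$. The three exponents in $\phi^ns^{i_0}$ are distinct modulo $3$. Hence $\pi(\phi^ns^{i_0})$ is $s^i$ or $-c^ns^i$. Set $\sigma(s^i)=c^ns^{i_0}$ in the first case and $\sigma(s^i)=-s^{i_0}$ in the second, and extend $K$-linearly. Then $\pi(\phi^n\sigma(s^i))=c^ns^i$.

On polynomials of degree at most $3n+1-2\ell$, the map
$$g\longmapsto c^ng-\phi^{n-\ell}\,\sigma\pi(\phi^\ell g)$$
is $c^n$ times a projection onto $Z_1(n,\ell)$. It sends each power of $s$ to a polynomial of degree at most $2n$ in $c$. Thus $\delta(n)\le2n$, and (3) applies. ∎

**Corollary 2.4.** *If $p=3$, then $\operatorname{reg}(I^{(n)})=4n+O(1)$.*

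*Proof.* Here $\phi^3\in K[t]$. So the conditions $\phi^\ell g\in K[t]$ and $\phi^\ell g\in E$ depend only on $\ell$ modulo $3$. Each $Z_\varepsilon(n,\ell)$ is therefore a truncation by degree of one of six fixed $K[t]$-submodules of $K[s]$.

In each of these submodules, and for each class of degrees modulo $3$ that occurs in it, choose an element of $k[c,s]$ of least degree in that class. Every truncation is spanned by products of these finitely many elements with powers of $t$. Hence the numbers $\delta_\varepsilon(n,\ell)$ are bounded, and Proposition 2.1 gives the result. ∎

## 3. Growth of the heights

Throughout this section $p\ne3$. For normal $\ell$, Lemma 2.3 (i) allows us to define
$$\nu_\ell=g_\ell(\lambda)/g_\ell^*(\lambda)\in k(\lambda)^\times .$$
By Lemma 2.3 (iii), $\nu_{p\ell}=\nu_\ell^{\pm p}$, where the sign is negative when $p\equiv2\pmod3$. The next lemma passes from $\ell$ to $\ell+1$.

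**Lemma 3.1.** *Let $\ell$ be normal, write $\nu=\nu_\ell$, and set*
$$\alpha=\lambda\nu^{-1}-\lambda^{-1}\nu,\qquad \beta=\lambda^2\nu-\lambda^{-2}\nu^{-1},\qquad\gamma=\lambda^{-3}-\lambda^3 .$$
*Assume that $\alpha\beta\ne0$.*

(i) *The integer $\ell+1$ is normal and, up to a factor in $k(\lambda)^\times$,*
$$\phi\, g_{\ell+1}=(\alpha t+\beta)g_\ell+\gamma s g_\ell^* .\tag{5}$$

(ii) *If $g_\ell$ and $g_\ell^*$ lie in $K[s^p]$, then*
$$\nu_{\ell+1}=\frac{\nu\,(2\lambda^6+1-3\lambda^4\nu^2)}{\lambda\,((\lambda^6+2)\nu^2-3\lambda^2)} .\tag{6}$$

*Proof.* The involution $\lambda\mapsto\lambda^{-1}$ has fixed field $K$ and sends $\nu$ to $\nu^{-1}$. It therefore changes the signs of $\alpha,\beta,\gamma$. After division by $\lambda-\lambda^{-1}$, the right side of (5) lies in $K[s]$.

That polynomial vanishes at $s=\lambda$, because
$$(\alpha\lambda^3+\beta)\nu=\lambda^4-\lambda^{-2}=-\gamma\lambda.$$
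So it is divisible by $\phi$. The quotient has degree $\ell+1$ and a nonzero constant term. Its product with $\phi^{\ell+1}$ is a $K[t]$-combination of $h_\ell$ and $sh_\ell^*$, and so lies in $E$. This proves (i).

For (ii), scale $g_{\ell+1}$ so that (5) is an equality. Differentiate with respect to $s$ and evaluate at $\lambda$ and $\lambda^{-1}$. Since $g_\ell$ and $g_\ell^*$ have zero derivative, we obtain
$$(\lambda-\lambda^{-1})\,g_{\ell+1}(\lambda)=g_\ell^*(\lambda)\,(3\alpha\lambda^2\nu+\gamma),$$
$$-(\lambda-\lambda^{-1})\,g_{\ell+1}^*(\lambda)=\lambda\, g_\ell^*(\lambda)\,(3\alpha\lambda^{-2}+\gamma\nu).$$
Both sides are nonzero by Lemma 2.3 (i). Dividing the two equations gives (6). ∎

In characteristic two, formula (6) reduces to $\nu_{\ell+1}=\lambda^{-3}\nu_\ell$. For an integer $n=\sum n_i2^i$ with $n_i\in\{0,1\}$, set
$$e(n)=\sum n_i(-2)^i .$$
For $m\ne0$, let $D_m=\lambda^m+\lambda^{-m}$. This is a polynomial of degree $|m|$ in $c$.

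**Lemma 3.2.** *Assume that $p=2$. Every $\ell\geq 0$ is normal, and $\nu_\ell=\lambda^{-3e(\ell)}$. For $n\ge1$,*
$$H(n)\le 6n\,w(n)+24n\qquad\text{and}\qquad H(n)\le\tfrac32\,n\log_2n+30n .$$

*Proof.* If $\nu_\ell=\lambda^{-3e(\ell)}$, the coefficients in Lemma 3.1 are
$$\alpha=D_{3e(\ell)+1},\qquad\beta=D_{3e(\ell)-2},\qquad\gamma=D_3,\tag{7}$$
and they are nonzero. We have $e(2m)=-2e(m)$ and $e(2m+1)=e(2m)+1$. Starting from $g_0=1$, the first assertion follows by induction from Lemma 2.3 (iii) and Lemma 3.1.

Since $|e(\ell)|\le\ell$, the polynomials in (7) have degree at most $3\ell+3$ in $c$. Hence (5) gives $H(\ell+1)\le H(\ell)+3\ell+3$.

For the reverse inequality, let $G$ be the right side of (5). Then $sG^*=\gamma t\,g_\ell+(\alpha+\beta t)sg_\ell^*$, and so
$$(\alpha+\beta t)G-\gamma sG^*=\big((\alpha+\beta t)(\alpha t+\beta)-\gamma^2t\big)g_\ell\ne0 .$$
As $\phi$ is prime to $g_\ell$, the polynomial $(\alpha+\beta t)g_{\ell+1}-\gamma sg_{\ell+1}^*$ is a nonzero multiple of $g_\ell$. We conclude that
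$$|H(\ell+1)-H(\ell)|\le3\ell+3.\tag{8}$$

Now write $n=\sum_{i=1}^u\pm2^{r_i}$ with $r_1>\dots>r_u\ge0$ and $2^{r_1}\le2n$. The $i$-th partial sum has the form $P_i=2^{r_i}m_i$ with $m_i$ positive and odd. With $P_0=0$, we have $P_{i-1}=2^{r_i}(m_i\mp1)$ and $P_i\le n+2^{r_i}$. From (8) and $H(2m)=2H(m)$ we get
$$H(P_i)\le H(P_{i-1})+3P_i+3\cdot2^{r_i}\le H(P_{i-1})+3n+6\cdot2^{r_i}.$$
Summing gives $H(n)\le3un+24n$.

Writing each block of ones as a difference of two powers of $2$ gives such an expansion with $u=2w(n)$. There is also one with $r_i-r_{i+1}\ge2$ for all $i$: at each odd stage, subtract whichever of $\pm1$ leaves a multiple of $4$. For this expansion, $2^{r_1}\le 3n/2$ and $u\le\frac12\log_2n+2$. These two choices give the two bounds. ∎

Call $i$ a *start* of $n$ if $n_i=1$ and either $i=0$ or $n_{i-1}=0$. There are $w(n)$ starts.

**Proposition 3.3.** *Assume that $p=2$. Let $\Sigma$ be the set of all even starts of $n$, or the set of all odd starts. Then*
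$$H(n)\ge3\,|e(n)|\cdot\#\Sigma-Cn,$$
*where $C$ is an absolute constant.*

*Proof.* Let $\theta_\ell\in K$ be the leading coefficient of $g_\ell$ divided by its constant term. As a rational function of $\lambda$, it has degree at most $2H(\ell)$. Lemma 2.3 (iii), together with (5) and (7), gives
$$\theta_{2m}=\theta_m^{-2},\qquad \theta_{2m+1}=\theta_{2m}\,D_{3e(2m)+1}/D_{3e(2m)-2}.$$
For each $i$ with $n_i=1$, set
$$A_i=3\sum_{j>i}n_j(-2)^j,\qquad X_i=A_i+(-2)^i,\qquad Y_i=A_i+(-2)^{i+1}.$$
The integers $X_i$ and $Y_i$ are prime to $3$, hence nonzero. Since $D_m^2=D_{2m}=D_{-2m}$, the recursion yields
$$\theta_n=\prod_{n_i=1}\big(D_{X_i}/D_{Y_i}\big)^{(-1)^i}.\tag{9}$$
We show that the factors $D_{X_i}$ with $i\in\Sigma$ undergo little cancellation.

Let $\mathcal L$ be the list of all the $X_i$ and $Y_i$, and let $v$ denote the $2$-adic valuation. We have $v(X_i)=i$ and $v(Y_i)>i$. In particular, the $X_i$ are distinct. So are the $Y_i$, because for $i<j$,
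$$\frac{Y_i-Y_j}{(-2)^j}=5+3\sum_{i<m<j}n_m(-2)^{m-j}+(-2)^{i+1-j}\ge5-2-\tfrac12>0 .$$
If $i$ is a start, then $X_i$ differs from every $Y_j$. For $j\ge i$, compare valuations. For $j<i$ we have $j\le i-2$, and
$$\frac{Y_j-X_i}{(-2)^i}=2+3\sum_{j<m\le i-2}n_m(-2)^{m-i}+(-2)^{j+1-i}\ge2-\tfrac12-\tfrac12>0 .$$

Next, $|A_i-3e(n)|\le4\cdot2^i$. Hence every entry $W$ of $\mathcal L$ satisfies
$$|W-3e(n)|\le6\cdot2^{v(W)},\qquad |W|\le9n .$$
At most seven integers of a given valuation satisfy the first inequality. So at most eight entries of $\mathcal L$ have a given valuation.

Let $W\ne W'$ be entries with valuations $m\le M$. Their gcd divides $W-W'$, and its odd part divides that of $W'$. Therefore
$$\gcd(W,W')\le\min\{12\cdot2^M,\ 9n\,2^{m-M}\}\le 11\sqrt{n\,2^M}\;2^{-(M-m)/2}.$$
Since $2^M\le9n$, summing the two geometric series gives
$$\sum_{i\in\Sigma}\ \sideset{}{'}\sum_{W}\gcd(X_i,W)=O(n),\tag{10}$$
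where the inner sum runs over the entries of $\mathcal L$ other than $X_i$.

For $\zeta\in k^\times$, let $\mu_W(\zeta)$ be the order of $D_W$ at $\lambda=\zeta$. From $D_W=\lambda^{-|W|}(\lambda^{2|W|}-1)$ we get
$$\sum_\zeta\mu_W(\zeta)=2|W|,\qquad\sum_\zeta\min\{\mu_W(\zeta),\mu_{W'}(\zeta)\}=2\gcd(W,W').$$
Put $\theta=\theta_n$ if $\Sigma$ consists of the even starts, and $\theta=\theta_n^{-1}$ otherwise. We claim that, at each $\zeta$,
$$\max\{\operatorname{ord}_\zeta\theta,0\}\ge\sum_{i\in\Sigma}\Big(\mu_{X_i}-\sideset{}{'}\sum_W\min\{\mu_{X_i},\mu_W\}\Big).$$
We may assume $\Sigma\neq\emptyset$. Choose $i\in\Sigma$ with $\mu_{X_i}$ maximal. The terms for the other indices are at most zero. The term for $i$ is also at most zero if some other entry has $\mu_W\ge\mu_{X_i}$. Otherwise it equals $\mu_{X_i}-\sum'\mu_W$, which is at most $\operatorname{ord}_\zeta\theta$ by (9). This proves the claim.

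Summing over $\zeta$ and using (10), we obtain
$$2H(n)\ge2\sum_{i\in\Sigma}|X_i|-O(n).$$
Finally, $|X_i|\ge3|e(n)|-6\cdot2^i$ and $\sum_{i\in\Sigma}2^i\le n$. ∎

For $p\geq5$, the map (6) has degree three, and this forces faster growth.

**Proposition 3.4.** *Assume that $p\ge5$. There are $\eta>0$ and infinitely many normal integers $n$ with $H(n)\ge\eta\, n^{1+\log_p3}$.*

*Proof.* Here $\deg\nu$ denotes the degree of $\nu$ as a rational function of $\lambda$. Both $\lambda^{H(\ell)}g_\ell(\lambda)$ and $\lambda^{H(\ell)}g_\ell^*(\lambda)$ are polynomials in $\lambda$ of degree at most $2H(\ell)+\ell$. Hence
$$\deg\nu_\ell\le2H(\ell)+\ell .\tag{11}$$

The map (6) is given by the cubic forms
$$F=X\big((2\lambda^6+1)Y^2-3\lambda^4X^2\big),\qquad G=\lambda Y\big((\lambda^6+2)X^2-3\lambda^2Y^2\big).$$
They have no common zero in the projective line over $\overline{k(\lambda)}$, because $3\ne0$ and
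$$(2\lambda^6+1)(\lambda^6+2)-9\lambda^6=2(\lambda^6-1)^2\ne0 .$$
Their resultant $R\in k[\lambda]$ is therefore nonzero. Both $RX^5$ and $RY^5$ are combinations of $F$ and $G$ whose coefficients are quadratic forms over $k[\lambda]$.

Let $A,B\in k[\lambda]$ be coprime, with maximal degree $d$. These two identities show that $\gcd(F(A,B),G(A,B))$ divides $R$. They also show that one of $F(A,B)$ and $G(A,B)$ has degree at least $3d-O(1)$. So there is a constant $C\geq0$ such that (6) sends a function of degree $d$ to one of degree at least $3d-C$.

Suppose that $\ell$ is normal and $\nu_\ell$ is nonconstant. Then $\deg\nu_{p\ell}=p\deg\nu_\ell\ge5$, so the condition $\alpha\beta\ne0$ holds at $p\ell$. By Lemma 3.1, the integer $p\ell+1$ is normal and
$$\deg\nu_{p\ell+1}\ge3p\deg\nu_\ell-C .$$

The function $\nu_1=(2\lambda^2+1)/(\lambda^3+2\lambda)$ is nonconstant. We may therefore choose a power $\ell_0$ of $p$ with $\deg\nu_{\ell_0}\ge C+1$. Set $\ell_{i+1}=p\ell_i+1$. By induction, every $\ell_i$ is normal and $\deg\nu_{\ell_i}-C\ge(3p)^i$. Since $\ell_i\le(\ell_0+1)p^i$, the result follows from (11). ∎

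*Proof of the Theorem.* Part (ii) is Corollary 2.4, and part (iv) is Theorem 2.2 (iv). Part (iii) follows from Proposition 3.4 and Theorem 2.2 (i).

Let $p=2$. The case $n=1$ can be absorbed into the constants. Theorem 2.2 (i) and Lemma 3.2 give $\operatorname{reg}(I^{(n)})\le C_2\,n\,w(n)$.

If $2^r\le n<2^{r+1}$, then
$$|e(n)|\ge2^r\big(1-\tfrac12-\tfrac18-\cdots\big)=2^r/3\ge n/6 .$$
At least half of the starts of $n$ have the same parity. Proposition 3.3 thus gives $H(n)\ge\frac14n\,w(n)-Cn$. By Theorem 2.2 (i),
$$\operatorname{reg}(I^{(n)})\ge\max\{4n,\ \tfrac18n\,w(n)-\tfrac12Cn\},$$
and this is at least $C_1\,n\,w(n)$ for a suitable $C_1>0$.

It remains to compute the upper limit. Theorem 2.2 (iii) and Lemma 3.2 give
$$\operatorname{reg}(I^{(n)})\le\tfrac32n\log_2n+O(n).$$
For $n=2(4^j-1)/3$, we have $|e(n)|=n$, and $n$ has $j\ge\frac12\log_2n$ starts, all of them odd. Since $n$ is even, Theorem 2.2 (ii) and Proposition 3.3 give
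$$\operatorname{reg}(I^{(n)})\ge H(n)\ge\tfrac32n\log_2n-O(n).$$
This proves (i). ∎

**Example 3.5.** Let $p=2$. The first approximants are $g_1=s+c$, $g_2=c^2s^2+1$ and
$$g_3=(c^4+c^2+1)(s^3+cs^2)+(c^6+c^2+1)s+c^5 .$$
Thus $H(3)=6$. For $r\ge1$, Theorem 2.2 gives
$$5n+1\le\operatorname{reg}(I^{(n)})\le6n+1\quad\text{if } n=2^r,$$
$$\operatorname{reg}(I^{(n)})\ge6n+1\quad\text{if } n=3\cdot2^r .$$
The proof of the Theorem shows that
$$\operatorname{reg}(I^{(n)})=\tfrac32n\log_2n+O(n)\quad\text{for } n=2,10,42,170,\dots$$

**Remark 3.6.** In characteristic two, $\operatorname{reg}(I^{(n)})/n$ is bounded on a set of integers if and only if $w(n)$ is bounded on that set. Since $w(n)\sim\frac14\log_2n$ on a set of density one, the typical order of growth is $n\log n$. The quadratic growth found in [HT] in characteristic zero does not occur along any subsequence.

**Remark 3.7.** We have not determined the exact value of $\liminf\operatorname{reg}(I^{(n)})/n$ for $p\neq3$; the results above place it between $4$ and $6$. For $p\ge5$, we do not know whether the exponent $1+\log_p3$ is optimal.
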